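\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\begin{center}
{\bf\Large Solitary waves on a vortex line\\[1mm]
for the Gross--Pitaevskii equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract:} We study traveling waves of the Gross--Pitaevskii equation
\[
 i\Psi_t+\Delta\Psi+(1-|\Psi|^2)\Psi=0\qquad\text{in }\R^3\times\R
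\]
which approach a straight vortex line at infinity. While there is an extensive theory of traveling waves on a constant background, the axisymmetric solitary waves on a vortex line found by Berloff in 2005 have been known only numerically. We prove that the vortex of degree one carries such a wave, with finite excess energy, for every small speed and for almost every speed below the speed of sound, and that it carries none above the speed of sound. The main step is to show that the vortex does not lower the critical speed for axisymmetric perturbations, although the local speed of sound vanishes on its axis. This follows from an exact match between the quantized potential energy of the vortex and the sharp constant in a fractional Sobolev inequality.
\end{quote}

\section{Introduction}

This paper deals with solitary wave solutions of the Gross--Pitaevskii equation
\begin{equation}\label{GP}
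 i\Psi_t+\Delta\Psi+(1-|\Psi|^2)\Psi=0\qquad\text{in }\R^3\times\R,
\end{equation}
the standard model for the wave function $\Psi$ of a uniform Bose--Einstein condensate. We write $x=(y,z)\in\R^2\times\R$ and denote the polar coordinates of $y$ by $(r,\vartheta)$. A wave $\Psi(x,t)=\psi(y,z-ct)$ with speed $c>0$ solves \eqref{GP} if
\begin{equation}\label{TW}
 \Delta\psi-ic\,\psi_z+(1-|\psi|^2)\psi=0\qquad\text{in }\R^3.
\end{equation}
For solutions which tend to a constant of modulus one, Jones and Roberts \cite{JR} predicted that the possible speeds are those below the speed of sound $\sqrt2$. Existence was proved for small speeds in \cite{BOS}, for prescribed momentum in \cite{BGS} and for all $c\in(0,\sqrt2)$ by Mari\c{s} \cite{Ma}, and supersonic waves were excluded by Gravejat \cite{Gr}. For the planar equation, Bellazzini and Ruiz \cite{BR} obtained almost every subsonic speed, and Gui, Lai, Qin and Wei \cite{GLQW} have recently obtained all of them.

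Besides the constants, the basic stationary states of \eqref{GP} are the straight vortex lines $V(x)=f(r)e^{in\vartheta}$ of degree $n\ge1$, where $f$ is the solution of
\begin{equation}\label{profile}
 f''+\frac{f'}r-\frac{n^2}{r^2}f+(1-f^2)f=0,\qquad f(0)=0,\quad f(\infty)=1.
\end{equation}
For $n=1$, Berloff \cite{Be} computed a family of solutions of \eqref{TW} of the form
\begin{equation}\label{ansatz}
 \psi(x)=V(x)\,v(r,z),\qquad v\to1\quad\text{as }|x|\to\infty .
\end{equation}
These are localized disturbances which run along the vortex without changing shape. The slow ones are vortex rings threaded on the line, and the family continues through rarefaction pulses up to the speed of sound; see also the survey \cite{RV}. As far as we know, the existence of these waves has not been proved for any speed. The known traveling waves with infinite filaments, due to Chiron \cite{Ch} and to D\'avila, del Pino, Medina and Rodiac \cite{DDMR}, are helical and hence not localized in $z$. Our aim is to prove that the waves \eqref{ansatz} exist and to determine their speeds up to a null set.

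For $\psi=Vv$ with $v$ axisymmetric, that is, $v=v(r,z)$, equation \eqref{TW} becomes
\begin{equation}\label{eq}
 \div(f^2\nabla v)-icf^2v_z+f^4(1-|v|^2)v=0 .
\end{equation}
The associated energy is
\begin{equation}\label{energy}
 E(v)=\int\Bigl(\frac12|\nabla v|^2+\frac{f^2}{4}(1-|v|^2)^2\Bigr)d\mu,\qquad d\mu:=f^2\,dx .
\end{equation}
By the decomposition of Lassoued and Mironescu \cite{LM}, the density of $E$ equals the Ginzburg--Landau energy density of $\psi$ minus that of $V$, up to the divergence of $\frac12(|v|^2-1)f\nabla f$. So $E$ measures the energy in excess of that of the vortex. By a \emph{solitary wave of speed $c$} we mean a smooth axisymmetric solution $v:\R^3\to\mathbb C$ of \eqref{eq} with $0<E(v)<\infty$.

\begin{remark}
Lemma~\ref{lem-infty} below shows that every solitary wave tends to $1$ at infinity after multiplication by a constant phase. It therefore yields a solution of the form \eqref{ansatz}. Since $0<E(v)<\infty$, this solution is not independent of $z$.
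\end{remark}

We begin with the existence result. For $n=1$, the interval in its first part is the whole subsonic range.

\begin{theorem}\label{th1}
Let $n\ge1$.
\begin{enumerate}
\item[\rm(i)] For almost every $c\in(0,\sqrt2/n)$ there is a solitary wave of speed $c$.
\item[\rm(ii)] There is $c_*=c_*(n)>0$ such that for every $c\in(0,c_*)$ there is a solitary wave of speed $c$.
\end{enumerate}
\end{theorem}

Two features distinguish \eqref{eq} from the problem with constant background. First, the local speed of sound $\sqrt2f(r)$ vanishes on the axis, so every wave is supersonic near the core. The pointwise inequality which gives the mountain pass geometry for $f\equiv1$ thus fails for all $c>0$. In fact the core acts as a waveguide: the computations in \cite{PAN} show axisymmetric modes bound to it, with frequencies below those of free sound waves. Second, \eqref{eq} has no exact scaling in $y$. This scaling is central in \cite{Ma,BR,GLQW}, where it shows that the action of a solution controls the transverse kinetic energy. Here it produces an additional term of the wrong sign.

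Our second result removes the first difficulty.

\begin{theorem}\label{th2}
Let $n\ge1$ and $c_n:=\sqrt2/n$. All real axisymmetric $a,b\in C_c^\infty(\R^3)$ satisfy
\begin{equation}\label{Landau}
 2c_n\Bigl|\int a\,b_z\,d\mu\Bigr|\le\int\bigl(|\nabla a|^2+|\nabla b|^2+2f^2a^2\bigr)d\mu .
\end{equation}
\end{theorem}

For $n=1$ this says that the Landau critical speed of the vortex, in the axisymmetric class, is as large as that of the uniform condensate. The proof needs no pointwise approximation of $f$. It rests on the fact that the norm $\|1-f^2\|_{L^2(\R^2)}=\sqrt{2\pi}$, known from \cite{BMR}, is exactly $\sqrt2$ times Lieb's sharp constant \cite{Li} for the embedding $\dot H^{1/2}(\R^2)\subset L^4(\R^2)$.

Our third result shows that there are no faster waves.

\begin{theorem}\label{th3}
Let $n\ge1$. There is no solitary wave of speed $c>\sqrt2$.
\end{theorem}

\begin{corollary}\label{cor}
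The speeds of the solitary waves on the vortex of degree one form a subset of $(0,\sqrt2]$ which has full measure and contains an interval $(0,c_*)$.
\end{corollary}

\begin{remark}
We do not know whether the exceptional null set in $[c_*,\sqrt2)$ is empty, nor whether there is a wave of speed $\sqrt2$. We also do not prove that the waves form a continuous branch. For $n\ge2$ the speeds in $[\sqrt2/n,\sqrt2]$ remain open.
\end{remark}

We construct the waves as limits of mountain pass solutions on large cylinders. For Theorem~\ref{th1}(i), energy bounds come from Struwe's monotonicity trick \cite{St,Je}, applied uniformly in the size of the domain as in \cite{BR}. For Theorem~\ref{th1}(ii), we use a Pohozaev type identity for a dilation field with a logarithmic correction. It bounds the energy in terms of the action unless the energy is exponentially large in $1/c$, and we avoid that alternative by a convex modification of the momentum. The proof of Theorem~\ref{th3} follows Gravejat's idea \cite{Gr} that a supersonic wave satisfies an additional integral identity. His derivation by Fourier transform needs constant coefficients. We use instead long sound waves, corrected near the core, as test functions.

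Section~2 contains uniform estimates and the Pohozaev type identities. Theorem~\ref{th2} is proved in Section~3, Theorem~\ref{th1} in Section~4 and Theorem~\ref{th3} in Section~5.

The degree $n$ is fixed throughout, and $C$ stands for positive constants which may depend on it. For complex numbers we put $\la\xi,\eta\ra=\operatorname{Re}(\bar\xi\eta)$. We abbreviate
\[
 q=\frac{rf'}{f},\qquad w=rf^2,\qquad \Delta_fu=f^{-2}\div(f^2\nabla u)=\Delta u+\frac{2q}{r}u_r .
\]
Thus $d\mu=2\pi w\,dr\,dz$ on axisymmetric functions, and $w'/w=(1+2q)/r$. Subscripts $r,z$ denote derivatives, and superscripts $r,z$ denote components of vector fields. Finally, $\zeta_T(x)=\zeta(x/T)$, where $\zeta\in C_c^\infty(\R^3)$ is radial, equals $1$ for $|x|\le1$ and vanishes for $|x|\ge2$.

\section{Preliminaries}

We use the following properties of the vortex profile, see \cite{CEQ,HH}. The quotient $f(r)/r^n$ extends to a smooth, positive, even function. Moreover $0<f<1$ and $f'>0$ on $(0,\infty)$, and
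\[
 1-f^2=n^2r^{-2}+O(r^{-4}),\qquad f'=O(r^{-3})\qquad\text{as }r\to\infty .
\]
In particular $w$ is increasing and $q$ is smooth and even. Since $rq'=n^2-q^2-r^2(1-f^2)$ by \eqref{profile}, we also have
\begin{equation}\label{q}
 q>0,\qquad q+r|q'|\le\frac{C}{1+r^2}.
\end{equation}
The first identity of the next lemma is the quantization formula of \cite{BMR}.

\begin{lemma}\label{lem-f}
We have
\[
 \int_{\R^2}(1-f^2)^2\,dy=2\pi n^2\qquad\text{and}\qquad(-\Delta_f+2f^2)(1+q)=2 .
\]
\end{lemma}

\begin{proof}
Multiplying \eqref{profile} by $2r^2f'$ gives $(r^2f'^2-n^2f^2)'=\frac{r^2}{2}\bigl((1-f^2)^2\bigr)'$, and the first identity follows by integration. The function $f_\lambda(r)=\lambda f(\lambda r)$ solves the differential equation in \eqref{profile} with $1-f^2$ replaced by $\lambda^2-f_\lambda^2$. We differentiate at $\lambda=1$, where $\partial_\lambda f_\lambda=f(1+q)$, and divide by $f$. This gives the second identity.
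\end{proof}

For $R\ge2$ we let $\Omega_R=\{|y|<R\}\times(\R/R\mathbb Z)$. By a \emph{solution on $\Omega_R$} we mean an axisymmetric solution $v\in C^\infty(\overline{\Omega}_R)$ of \eqref{eq} with $v=1$ for $r=R$.

\begin{lemma}\label{lem-reg}
Let $\bar c>0$ and $m\in\N$. The smooth axisymmetric solutions of \eqref{eq} on $\R^3$ and the solutions on $\Omega_R$ with $0<c\le\bar c$ are bounded in $C^m$ by a constant depending only on $n$, $m$ and $\bar c$.
\end{lemma}

\begin{proof}
By \eqref{TW}, the function $\psi=Vv$ satisfies $\frac12\Delta|\psi|^2\ge(|\psi|^2-1-c^2/4)|\psi|^2$. Hence $|\psi|^2\le1+c^2/4$ on $\Omega_R$ by the maximum principle. The same bound holds for all entire solutions of \eqref{TW} by \cite{Fa}. Interior and boundary elliptic estimates now bound all derivatives of $\psi$, uniformly in $R$. This proves the claim for $r\ge1$.

Near the axis we put $g(t,z)=\psi((t,0),z)$. Since $\psi$ depends on $\vartheta$ only through the factor $e^{in\vartheta}$, it vanishes to order $n$ at $y=0$. Therefore
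\begin{equation}\label{Taylor}
 t^{-n}g(t,z)=\frac1{(n-1)!}\int_0^1(1-s)^{n-1}(\partial_t^ng)(st,z)\,ds .
\end{equation}
This function is even in $t$ and all its derivatives are uniformly bounded. So it is a smooth function of $(t^2,z)$ with uniform bounds for $|t|\le1$, and the claim follows on dividing by $f(r)/r^n$.
\end{proof}

With a function $v$ we always associate
\[
 a=\tfrac12(|v|^2-1),\qquad j=\la iv,\nabla v\ra ,
\]
so that $E(v)=\int(\frac12|\nabla v|^2+f^2a^2)\,d\mu$ and \eqref{eq} reads $\Delta_fv=icv_z+2f^2av$. Taking scalar products with $v$ and $iv$, we find that solutions satisfy
\begin{equation}\label{hydro}
 \Delta_fa=|\nabla v|^2-c\,j^z+2f^2a(1+2a),\qquad \div(f^2j)=cf^2a_z .
\end{equation}
Where $v=\rho e^{i\theta}$ with $\rho>0$, we have $j=\rho^2\nabla\theta$.

\begin{lemma}\label{lem-infty}
Let $v$ be a solitary wave. After multiplication by a constant phase, $v\to1$ as $|x|\to\infty$. Moreover $a,\nabla a\in L^2(\mu)$, and there is a bounded, smooth, axisymmetric function $b\in L^6(\mu)$ such that
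\[
 \nabla b\in L^2(\mu)\qquad\text{and}\qquad N:=j-\nabla b\in L^1(\mu).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-reg}, $|\nabla v|^2+a^2$ is uniformly continuous. As $E(v)<\infty$, it tends to zero at infinity. The exterior of a ball is simply connected, so $v=\rho e^{i\theta}$ outside a large ball, with $\rho\ge\frac12$ and $\theta$ axisymmetric. Let $b$ be a smooth axisymmetric function which equals $\theta$ near infinity. Then $\nabla a,\nabla b\in L^2(\mu)$.

Put $b^*(r,z)=b(\max\{r,2-r\},z)$. This function is Lipschitz and $\nabla b^*\in L^2(\R^3)$. By the Sobolev inequality, $b^*-\theta_\infty\in L^6(\R^3)$ for a constant $\theta_\infty$, which we normalize to zero by a change of phase. Then $b^*\to0$ at infinity. For $r<1$ we have
\[
 |b-b^*|(r,z)\le\int_r^2|b_r(s,z)|\,ds,\qquad w(r)|b-b^*|^2(r,z)\le2\int_0^2w(s)|b_r(s,z)|^2\,ds,
\]
because $w$ is increasing. So $b-b^*$ tends to zero at infinity and lies in $L^2(\mu)\cap L^\infty$. This gives $v\to1$ and $b\in L^6(\mu)$. The same comparison, applied to $a$, gives $a\in L^2(\mu)$. Finally, $N=2a\nabla\theta$ near infinity, so $N\in L^1(\mu)$.
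\end{proof}

We define the momentum of a solitary wave by $P(v)=\frac12\int N^z\,d\mu$.

\begin{lemma}[Pohozaev type identities]\label{lem-Poh}
Every solitary wave $v$ of speed $c$ satisfies
\begin{align}
 &E(v)=\int|v_z|^2\,d\mu=\int\bigl(|v_r|^2+2f^2a^2\bigr)d\mu,\label{Poh1}\\
 &\int(1+q)\bigl(cN^z-|\nabla v|^2-4f^2a^2\bigr)d\mu=-E(v),\label{Poh2}\\
 &cP(v)\ge0.\label{Poh3}
\end{align}
\end{lemma}

\begin{proof}
Let $X$ be a smooth odd function with bounded derivative. In the weak formulation
\[
 \int\bigl(\la\nabla v,\nabla\varphi\ra+2f^2a\la v,\varphi\ra+c\la iv_z,\varphi\ra\bigr)d\mu=0
\]
we take $\varphi=\zeta_Tzv_z$ and $\varphi=\zeta_TX(r)v_r$ and integrate by parts. For the last term we use
\[
 \la iv_z,v_z\ra=0,\qquad 2\la iv_z,v_r\ra=\partial_zj^r-\partial_rj^z=\partial_zN^r-\partial_rN^z .
\]
The terms containing $\nabla\zeta_T$ are bounded by $C\int_{|x|>T}(|\nabla v|^2+a^2+|N|)\,d\mu$ and vanish as $T\to\infty$. The first choice gives $\int(|v_z|^2-\frac12|\nabla v|^2-f^2a^2)\,d\mu=0$, which is \eqref{Poh1}. With $\omega=(wX)'/w$, the second gives
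\begin{equation}\label{PohX}
 \int\Bigl[\omega\Bigl(\frac12|\nabla v|^2+f^2a^2-\frac c2N^z\Bigr)+\frac{2qX}{r}f^2a^2-X'|v_r|^2\Bigr]d\mu=0 .
\end{equation}
For $X=r$ we have $\omega=2+2q$, and \eqref{PohX} shows that the integral in \eqref{Poh2} equals $-\int(|v_r|^2+2f^2a^2)\,d\mu=-E(v)$. For $X=w^{-1}\int_0^rw$ we have $0\le X\le r/2$ and $\omega=1$, and $X'=1-(1+2q)X/r$ is bounded and at most $1$. In this case \eqref{PohX} and \eqref{Poh1} give $cP(v)\ge E(v)-\int|v_r|^2d\mu\ge0$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

We need the sharp Sobolev inequality
\begin{equation}\label{Sob}
 \|(-\Delta)^{1/4}g\|_{L^2(\R^2)}^2\ge\sqrt\pi\,\|g\|_{L^4(\R^2)}^2\qquad\text{for }g\in C_c^\infty(\R^2),
\end{equation}
see \cite{Li} and \cite[Theorem 8.4]{LL}. In this section we put $c=c_n$ and
\[
 e(a,b)=|\nabla a|^2+|\nabla b|^2+2f^2a^2-2c\,a\,b_z .
\]
Since $b$ may be replaced by $-b$, it suffices to show that $\int e(a,b)\,d\mu\ge0$. We first prove this with Lebesgue measure in place of $\mu$.

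\begin{lemma}\label{lem-flat}
For all real $a,b\in C_c^\infty(\R^3)$ we have $\int e(a,b)\,dx\ge0$.
\end{lemma}

\begin{proof}
Let $\xi=(\xi',k)\in\R^2\times\R$ be the Fourier variable. We have
\[
 |\xi|^2|\hat b|^2-2c|k||\hat a||\hat b|\ge-\frac{c^2k^2}{|\xi|^2}|\hat a|^2
\]
and
\[
 |\xi|^2-\frac{c^2k^2}{|\xi|^2}=|\xi|^2+\frac{c^2|\xi'|^2}{|\xi|^2}-c^2\ge2c|\xi'|-c^2 .
\]
Since $2f^2\ge c^2f^2$, Plancherel's theorem yields
\[
 \int e(a,b)\,dx\ge\int_\R\Bigl(2c\,\|(-\Delta_y)^{1/4}a(\cdot,z)\|_{L^2(\R^2)}^2-c^2\int_{\R^2}(1-f^2)a^2\,dy\Bigr)dz .
\]
By \eqref{Sob}, the Cauchy--Schwarz inequality and Lemma~\ref{lem-f}, the right hand side is at least
\[
 c\,\bigl(2\sqrt\pi-cn\sqrt{2\pi}\bigr)\int_\R\|a(\cdot,z)\|_{L^4(\R^2)}^2\,dz ,
\]
and this is zero because $cn=\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $a,b$ be axisymmetric. For $t>0$ we define smooth, compactly supported functions by
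\[
 a^t(s,z)=a\bigl(\sqrt{s^2+t^2},z\bigr),\qquad b^t(s,z)=b\bigl(\sqrt{s^2+t^2},z\bigr).
\]
With $r=\sqrt{s^2+t^2}$ we have $s\,ds=r\,dr$, $0\le dr/ds\le1$ and $f(s)\le f(r)$. So the substitution preserves the terms with $z$-derivatives and does not increase the others. By Lemma~\ref{lem-flat},
\[
 \int_{r>t}e(a,b)\,dx\ge\int e(a^t,b^t)\,dx\ge0 .
\]
As $f^2$ is increasing and $f(0)=0$, we conclude that
\[
 \int e(a,b)\,d\mu=\int_0^\infty(f^2)'(t)\int_{r>t}e(a,b)\,dx\,dt\ge0 .\qedhere
\]
\end{proof}

\section{Existence of solitary wave solutions to \eqref{eq}}

In this section we prove Theorem~\ref{th1}. Let $H_R$ be the completion of the axisymmetric functions in $C_c^\infty(\Omega_R,\mathbb C)$ with respect to the norm $\|u\|^2=\int_{\Omega_R}|\nabla u|^2d\mu$, regarded as a real Hilbert space. Since $w$ is increasing, integration from $r=R$ gives $\int|u|^2d\mu\le R^2\|u\|^2$. Moreover, \eqref{profile} gives
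\[
 \int_{\Omega_R}|\nabla(Vu)|^2dx=\int_{\Omega_R}\bigl(|\nabla u|^2+(1-f^2)|u|^2\bigr)d\mu .
\]
Hence $u\mapsto Vu$ maps $H_R$ continuously into $H^1_0(\Omega_R)$ and compactly into $L^4(\Omega_R)$. For $v=1+u$ with $u=u_1+iu_2\in H_R$, we define $E(v)$ by \eqref{energy} with integration over $\Omega_R$, and we put
\[
 P(v)=\frac12\int_{\Omega_R}j^z\,d\mu=\int_{\Omega_R}u_1\,\partial_zu_2\,d\mu,\qquad I_c(v)=E(v)-cP(v).
\]
These functionals are of class $C^1$ on $1+H_R$ and Lipschitz on bounded sets. The derivatives of $P$ and of $E-\frac12\|u\|^2$ are compact maps.

If $v$ is a critical point of $I_c$, then $\psi=Vv$ is a weak solution of \eqref{TW} in $\Omega_R$ by symmetric criticality \cite[Theorem 1.28]{Wi}. It is smooth up to the boundary by elliptic regularity, and $v$ is smooth by \eqref{Taylor}. So $v$ is a solution on $\Omega_R$.

Inequality \eqref{Landau} also holds on $\Omega_R$ for real $a,b\in H_R$. For smooth compactly supported functions this follows by extending them periodically, cutting them off outside $m$ periods, dividing by $m$ and letting $m\to\infty$. The general case follows by density.

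\begin{lemma}\label{lem-geom}
Let $0<c<c_n$.
\begin{enumerate}
\item[\rm(i)] We have $I_c(1+u)\ge\frac12(1-c/c_n)\|u\|^2-C_R\|u\|^3$ for $u\in H_R$.
\item[\rm(ii)] There is a function $u_c$, which belongs to $H_R$ for all large $R$, such that $I_c(1+u_c)<0$ and $I_c(1+tu_c)\le C_1c^{-5}$ for $0\le t\le1$. Here $C_1$ depends only on $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $a^2\ge u_1^2-|u|^3$, and $\int f^2|u|^3d\mu\le\int|Vu|^3dx\le C_R\|u\|^3$. So (i) follows from \eqref{Landau}.

For (ii), let $\gamma(z)=e^{icz/2}$ for $0\le z\le4\pi/c$ and $\gamma(z)=1$ otherwise, and put
\[
 u_c=\min\{1,(\lambda+1-r)_+\}\,(\gamma(z)-1),\qquad\lambda\ge2 .
\]
We have $\frac12\int|\gamma'|^2dz=\pi c/2$ and $\int(\operatorname{Re}\gamma-1)\operatorname{Im}\gamma'\,dz=\pi$. The shell $\lambda<r<\lambda+1$ contributes at most $C\lambda/c$, so
\[
 I_c(1+u_c)\le-\frac{\pi c}{2}\int_{|y|<\lambda}f^2\,dy+\frac{C\lambda}{c}.
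\]
This is negative if $\lambda$ is a sufficiently large fixed multiple of $c^{-2}$. The integrand of $I_c(1+tu_c)$ is uniformly bounded and supported in a set of volume at most $C\lambda^2/c$, which gives the upper bound.
\end{proof}

We use the following quantitative form of the monotonicity trick \cite{St,Je}, and include its short proof.

\begin{lemma}\label{lem-Struwe}
For $s$ in an open interval, let $J_s=J+sG$ be $C^1$ functionals on $1+H_R$ of the form $\alpha_sE-\phi_s(P)$ with $\alpha_s>0$ and $\phi_s\in C^1(\R)$. Suppose that $G\ge0$ and that the sets $\{J_s\le M,\ G\le M\}$ are bounded for all $M$. Let $\Gamma$ be the set of paths from $1$ to a fixed point $v_0$, and suppose that
\[
 d(s):=\inf_{\gamma\in\Gamma}\max J_s\circ\gamma>\max\{J_s(1),J_s(v_0)\}.
\]
If the nondecreasing function $d$ is differentiable at $s$, then $J_s$ has a critical point $v$ with $J_s(v)=d(s)$ and $G(v)\le d'(s)+4$.
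\end{lemma}

\begin{proof}
Write $d=d(s)$ and $d'=d'(s)$. The set $\mathcal A=\{J_s\le d+1,\ G\le d'+3\}$ is bounded, so $G\le d'+4$ on its $2\delta$-neighborhood $\mathcal A_{2\delta}$ for some $\delta>0$. Bounded Palais--Smale sequences of $J_s$ have convergent subsequences, by the compactness noted above. If the claim fails, there is therefore $\eps\in(0,1)$ such that $J_s(1),J_s(v_0)<d-2\eps$ and $\|J_s'\|\ge8\eps/\delta$ on $\mathcal A_{2\delta}\cap\{|J_s-d|\le2\eps\}$. The deformation lemma \cite[Lemma 2.3]{Wi} then gives a continuous map $\eta$ which fixes $1$ and $v_0$, does not increase $J_s$, and maps $\mathcal A\cap\{J_s\le d+\eps\}$ into $\{J_s\le d-\eps\}$.

For small $\tau>0$ there is $\gamma\in\Gamma$ with $\max J_{s+\tau}\circ\gamma\le d+(d'+2)\tau\le d+\eps$. At a point of $\gamma$ where $J_s\ge d-\tau$ we have $G\le d'+3$, so this point lies in $\mathcal A$. Hence $\max J_s\circ\eta\circ\gamma\le d-\min\{\eps,\tau\}$, which contradicts the definition of $d$.
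\end{proof}

The next proposition reduces Theorem~\ref{th1} to an energy bound. Vanishing is excluded by means of a lifting, as in \cite{BGS,BR}, with \eqref{Landau} in place of a pointwise inequality.

\begin{proposition}\label{prop-limit}
Let $0<c<c_n$ and $R_k\to\infty$. Let $v_k\not\equiv1$ be solutions on $\Omega_{R_k}$ with speed $c$ and $\sup_kE(v_k)<\infty$. Then, after translations in $z$, a subsequence converges in $C^\infty_{\rm loc}(\R^3)$ to a solitary wave of speed $c$.
\end{proposition}

\begin{proof}
We claim that there is $\delta>0$, independent of $R$, such that every solution $v\not\equiv1$ on $\Omega_R$ with speed $c$ satisfies $\max|a|>\delta$. Suppose that $|a|\le\delta\le\frac14$. Since $v=1$ for $r=R$, we may write $v=\rho e^{i\theta}$ with $\theta$ axisymmetric, periodic in $z$ and zero for $r=R$. Multiplying the first equation in \eqref{hydro} by $a/\rho^2$ and the second by $\theta$, we obtain
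\[
 \int\Bigl(\frac{\rho^{-2}+\rho^{-4}}{2}|\nabla a|^2+a|\nabla\theta|^2+2f^2a^2\Bigr)d\mu=c\int a\,\theta_z\,d\mu=\int\rho^2|\nabla\theta|^2d\mu .
\]
Let $Q=\int(|\nabla a|^2+|\nabla\theta|^2+2f^2a^2)\,d\mu$. Adding the two identities and using \eqref{Landau} gives
\[
 (1-C\delta)Q\le2c\int a\,\theta_z\,d\mu\le\frac{c}{c_n}Q .
\]
For small $\delta$ this forces $Q=0$, that is, $v\equiv1$. This proves the claim.

After a translation, we thus have $|a_k(r_k,0)|>\delta$ for some $r_k$. By Lemma~\ref{lem-reg}, $|a_k|>\delta/2$ on a disc of fixed radius around $(r_k,0)$ in the $(r,z)$-plane. If $r_k\ge2$, the corresponding solid torus carries energy at least $r_k/C$. Hence $(r_k)$ is bounded. By Lemma~\ref{lem-reg} again, a subsequence converges in $C^\infty_{\rm loc}$ to an axisymmetric solution $v$ of \eqref{eq} on $\R^3$ with $|v|\not\equiv1$, and $E(v)<\infty$ by Fatou's lemma.
\end{proof}

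\begin{proof}[Proof of Theorem \ref{th1}{\rm(i)}]
Fix $c_0\in(0,c_n)$. For large $R\in\N$ and $1/c_n<s<1/c_0$ we consider $J_s=sE-P=sI_{1/s}$, with $G=E$ and $v_0=1+u_{c_0}$. Since $J_s\le c_0^{-1}I_{c_0}$, Lemma~\ref{lem-geom} shows that Lemma~\ref{lem-Struwe} applies, and that the minimax values satisfy $0<d_R(s)\le C_1c_0^{-6}$. By Fatou's lemma,
\[
 \int_{1/c_n}^{1/c_0}\liminf_{R\to\infty}d_R'(s)\,ds\le C_1c_0^{-6}.
\]
So, for almost every $s$, all $d_R$ are differentiable at $s$ and $d_{R_k}'(s)$ is bounded along a sequence $R_k\to\infty$. For such $s$, Lemma~\ref{lem-Struwe} gives solutions $v_k\not\equiv1$ on $\Omega_{R_k}$ with speed $1/s$ and bounded energy, and Proposition~\ref{prop-limit} gives a solitary wave of speed $1/s$. As $c_0$ is arbitrary, the proof is complete.
\end{proof}

To reach every small speed, we need the following a priori estimate.

\begin{proposition}\label{prop-bound}
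There are constants $\eps_0,C_0>0$ and, for each $M\ge1$, a number $R_M$ with the following property. Let $R\ge R_M$, $d\ge0$ and $0<c\log(2+M)\le\eps_0$. If $v$ is a solution on $\Omega_R$ with speed $c$, $E(v)\le M$ and $I_c(v)\le d$, then
\[
 E(v)\le C_0(1+d)^3 .
\]
\end{proposition}

\begin{proof}
Note that $c\le\eps_0$. We take $\eps_0\le f(1)^2/2$, and all constants below depend only on $n$. Integrating over one period in $z$, we define the following functions of $r$:
\[
 D=\int|v_r|^2dz,\quad Z=\int|v_z|^2dz,\quad W=\int a^2dz,\quad p=\frac12\int j^zdz,\quad B=\frac Z2+f^2W-cp .
\]
Then $I_c(v)=2\pi\int_0^Rw\,(B+D/2)\,dr$. The functions $Z,W,p,B$ vanish at $r=R$, and $p'=-\int\la iv_z,v_r\ra\,dz$, so that $|p'|\le\sqrt{ZD}$. Taking the scalar product of \eqref{eq} with $v_r$ and integrating in $z$, we find that $S:=D/2-B$ satisfies
\begin{equation}\label{S}
 S'=-\frac{w'}{w}D-(f^2)'W .
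\end{equation}
We put $A=\int_0^RwD\,dr$ and note that $A\le M$.

\emph{Step 1: the outer region.} Let $r_*$ be the smallest number in $[1,R]$ such that $|v|\ge\frac12$ for $r\ge r_*$. If $r_*>1$, then $|v|=\frac12$ at some point with $r=r_*$, and Lemma~\ref{lem-reg} gives a constant $\delta>0$ with
\begin{equation}\label{dip}
 r_*+\delta\le R\qquad\text{and}\qquad W\ge\delta\quad\text{on }[r_*,r_*+\delta].
\end{equation}
Hence $r_*\le CM$, and we may assume that $R\ge2r_*$. For $r\ge r_*$ we have $v=\rho e^{i\theta}$ with $\theta$ periodic in $z$, because $v=1$ for $r=R$. Thus $p=\int a\theta_z\,dz$ and $|\theta_z|\le2|v_z|$ there, so
\begin{equation}\label{outer}
 |p|\le Z+W\qquad\text{and}\qquad B\ge\tfrac12f(1)^2W\ge0\qquad\text{on }[r_*,R].
\end{equation}
On this interval $D\ge2S$, so $w^2S$ is nonincreasing by \eqref{S}. Consequently
\[
 w^2D\ge2w^2S\ge w(R)^2D(R)\ge0\qquad\text{on }[r_*,R].
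\]
In particular $S\ge0$, that is, $D\ge2B\ge f(1)^2W$ there. With \eqref{dip} we obtain
\begin{equation}\label{rstar}
 r_*\le1+CA .
\end{equation}
Since $w\le r$, we also get $w(R)^2D(R)\log(R/r_*)\le A\le M$. For a suitable $R_M$ it follows that
\begin{equation}\label{bdry}
 w(R)^2D(R)\le1 .
\end{equation}

\emph{Step 2: a corrected dilation.} By \eqref{q} we can fix $K$ such that $\tilde q:=K/(1+r^2)\ge4q$. Let
\[
 \tilde w=r\Bigl(\frac{r^2}{1+r^2}\Bigr)^{K/2},\qquad X=\frac1{\tilde w}\int_0^r\tilde w\,ds,\qquad\kappa=\frac1{2+K}.
\]
The function $r\tilde w'/\tilde w=1+\tilde q$ is decreasing and at most $1+K$. Therefore
\[
 \kappa\le\frac Xr\le\frac1{2+\tilde q}\qquad\text{and}\qquad X'=1-(1+\tilde q)\frac Xr\ge\kappa .
\]
Moreover $(wX)'=w(1-\sigma)$ with $\sigma=(\tilde q-2q)X/r$, and we have
\[
 \tfrac12\kappa\tilde q\le\sigma\le\tilde q,\qquad X(f^2)'\le\sigma f^2 .
\]
We multiply \eqref{S} by $wX$ and integrate. As $B+D/2=D-S$, the result is
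\[
 \int_0^Rw(1-\sigma)\Bigl(B+\frac D2\Bigr)dr=\int_0^Rw\bigl(X'D-X(f^2)'W\bigr)dr-\frac12(wXD)(R).
\]
The boundary term is bounded by \eqref{bdry}. Adding $\int_0^Rw\sigma(B+D/2)\,dr$ to both sides, we get
\begin{equation}\label{action}
 \frac{d}{2\pi}\ge\kappa A+\frac12\int_0^Rw\sigma Z\,dr-c\int_0^Rw\sigma p\,dr-C .
\end{equation}
Let $Y=w^{-1}\int_0^rw\sigma\,ds$. Then $0\le Y\le r^{-1}\int_0^rs\tilde q\,ds\le C\log(2+r)/(1+r)$, and
\[
 \int_0^Rw\sigma p\,dr=-\int_0^RwYp'\,dr\le\int_0^RwY\sqrt{ZD}\,dr .
\]
For $r>M^2$ we have $Y\le C/M$, so this part of the last integral is bounded by a constant. For $r\le M^2$ we have
\[
 cY\sqrt{ZD}\le\frac{\sigma Z}2+\frac{c^2Y^2}{2\sigma}D\le\frac{\sigma Z}2+C\eps_0^2D .
\]
If $\eps_0$ is small, \eqref{action} and \eqref{rstar} thus give
\begin{equation}\label{A}
 A+r_*\le C(1+d).
\end{equation}

\emph{Step 3: the momentum.} Let $m=\int_0^rw\,ds\le rw/2$ and $\chi=\min\{1,(2-r/r_*)_+\}$. Then
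\[
 \frac{P(v)}{2\pi}=\int_0^Rwp\,dr=\int_0^R\bigl(w-(\chi m)'\bigr)p\,dr-\int_0^R\chi m\,p'\,dr .
\]
The function $w-(\chi m)'$ vanishes for $r<r_*$ and is bounded in modulus by $2w$, while $\chi m\le r_*w$. By \eqref{outer} we obtain $|P(v)|\le CE(v)+Cr_*\sqrt{AE(v)}$. For small $\eps_0$ it follows that
\[
 E(v)\le d+cP(v)\le d+\tfrac12E(v)+r_*^2A ,
\]
and the claim follows from \eqref{A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}{\rm(ii)}]
For $0<c<\min\{1,c_n\}$ we put
\[
 \bar d=C_1c^{-5},\qquad\Lambda=C_0(1+\bar d)^3/c,\qquad M=c\Lambda+3\bar d+9 .
\]
Since $M\le Cc^{-15}$, there is $c_*\in(0,\min\{1,c_n\})$ such that $2c\log(2+M)\le\eps_0$ for $c<c_*$. We fix such a $c$ and let $R\ge R_M$ be large.

The function $g(t)=(1+t_+^2)^{1/2}-1$ is convex and $C^1$, vanishes for $t\le0$, and satisfies $0\le g'\le1$ and $g(t)\ge t-1$. We consider
\[
 G=c\,g(P-\Lambda),\qquad J_s=I_c-(1-s)G\qquad\text{for }0<s<1 .
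\]
An upper bound for $G$ gives one for $P$, and together with an upper bound for $J_s$ it gives one for $E$. Furthermore $J_s=I_c$ near $v=1$, and $J_s\le I_c$ everywhere. By Lemma~\ref{lem-geom}, we may apply Lemma~\ref{lem-Struwe} with $v_0=1+u_c$, and $0<d(s)\le\bar d$. There is $s\in(0,1)$ with $d'(s)\le\bar d$, and we obtain a critical point $v$ of $J_s$ with
\[
 0<J_s(v)\le\bar d,\qquad G(v)\le\bar d+4 .
\]
It is a solution on $\Omega_R$ with speed
\[
 c'=c+(1-s)\,c\,g'(P(v)-\Lambda)\in[c,2c].
\]
We have $cP(v)\le c\Lambda+c+G(v)$, and thus $E(v)\le J_s(v)+cP(v)+G(v)\le M$. By convexity, $g(P-\Lambda)\le Pg'(P-\Lambda)$, so
\[
 I_{c'}(v)=J_s(v)+(1-s)\,c\,\bigl[g(P(v)-\Lambda)-P(v)g'(P(v)-\Lambda)\bigr]\le\bar d .
\]
Proposition~\ref{prop-bound} now gives $E(v)\le c\Lambda$. Since $0<J_s(v)\le E(v)-cP(v)$, we infer that $P(v)<\Lambda$, and therefore $c'=c$. So for all large $R$ there is a solution $v\not\equiv1$ on $\Omega_R$ with speed $c$ and $E(v)\le M$. Proposition~\ref{prop-limit} completes the proof.
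\end{proof}

\section{The supersonic setting}

In this section we prove Theorem~\ref{th3} and Corollary~\ref{cor}. Let $v$ be a solitary wave of speed $c>\sqrt2$, and let $a,b,N$ be as in Lemma~\ref{lem-infty}. The operator
\[
 \mathcal L(a,b)=\bigl(-\Delta_fa+2f^2a-c\,b_z,\ -\Delta_fb+c\,a_z\bigr)
\]
is formally symmetric in $L^2(\mu)$ and commutes with $\partial_z$. By \eqref{hydro},
\begin{equation}\label{system}
 \mathcal L(a,b)=\bigl(F,\ f^{-2}\div(f^2N)\bigr),\qquad F:=cN^z-|\nabla v|^2-4f^2a^2\in L^1(\mu).
\end{equation}
By Lemma~\ref{lem-f}, the pair $(\frac c2(1+q),z)$ lies in the kernel of $\mathcal L$. The next proposition states that, at supersonic speeds, it may be used as a test function in \eqref{system}.

\begin{proposition}\label{prop-super}
We have $\displaystyle\frac c2\int(1+q)F\,d\mu=\int N^z\,d\mu$.
\end{proposition}

\begin{proof}
\emph{Step 1: test functions.} For $k>0$ let $s(k)=\sqrt{1+c^2k^2}-1$, so that $s(s+2)=c^2k^2$. Since $c>\sqrt2$, the function
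\[
 \nu(k)=\sqrt{s(k)-k^2}=k\sqrt{c^2/2-1+O(k^2)}
\]
is real, smooth and comparable to $k$ on an interval $[0,k_0]$. Fix $\varphi\in C_c^\infty(1,2)$ with $\int\varphi=1$, and let $\mathsf J$ be the Bessel function of the first kind of order zero. For $0<\eps<k_0/2$, writing $k=\eps t$, we define
\[
 \alpha_0=\int\varphi(t)\,\frac{c\,\mathsf J(\nu(k)r)}{s(k)+2}\cos(kz)\,dt,\qquad
 \beta=\int\varphi(t)\,\mathsf J(\nu(k)r)\frac{\sin(kz)}{k}\,dt .
\]
These functions solve
\[
 -\Delta\alpha_0+2\alpha_0-c\beta_z=0,\qquad-\Delta\beta+c\,\partial_z\alpha_0=0 .
\]
We put $\alpha=(1+q)\alpha_0$. As $\eps\to0$, the functions $\alpha$ and $\nabla\beta$ remain uniformly bounded, and
\begin{equation}\label{ptwise}
 \alpha\to\tfrac c2(1+q),\qquad\nabla\beta\to(0,0,1)\qquad\text{pointwise}.
\end{equation}
Using Lemma~\ref{lem-f}, we compute $\mathcal L(\alpha,\beta)=(e_1,e_2)$ with
\[
 e_1=-q\Delta\alpha_0-2\bigl(rq'+q+q^2\bigr)\frac{\partial_r\alpha_0}{r},\qquad e_2=cq\,\partial_z\alpha_0-2q\frac{\beta_r}{r}.
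\]

\emph{Step 2: the errors.} For fixed $r$, each of the above functions is the real or imaginary part of an integral $u(z)=\int g(t)e^{i\eps tz}dt$ with $g\in C_c^\infty(1,2)$. H\"older's inequality gives $\|u\|_{6/5}\le C\|u\|_2^{2/3}\|zu\|_2^{1/3}$ on $\R$. Hence, by Plancherel's theorem,
\begin{equation}\label{Planch}
 \|u\|_{L^2(\R)}\le C\eps^{-1/2}\|g\|_\infty,\qquad\|u\|_{L^{6/5}(\R)}\le C\eps^{-5/6}\|g\|_\infty^{2/3}\|g'\|_\infty^{1/3}.
\end{equation}
The functions $\mathsf J(\tau)$ and $\mathsf J'(\tau)/\tau$ and their first derivatives are $O((1+\tau)^{-1/2})$ on $[0,\infty)$. In view of \eqref{q}, the amplitudes $g_1,g_2$ of $e_1,e_2$ therefore satisfy
\[
 |g_1|\le\frac{C\eps^2}{1+r^2},\qquad|g_2|\le\frac{C\eps(1+\eps r)^{-1/2}}{1+r^2},\qquad|g_2'|\le\frac{C\eps(1+\eps r)^{1/2}}{1+r^2}.
\]
Since $(1+r^2)^{-1}$ belongs to $L^{6/5}(\R^2)\cap L^2(\R^2)$, we obtain
\begin{equation}\label{errors}
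 \|e_1\|_{L^2(\mu)}\le C\eps^{3/2},\qquad\|e_2\|_{L^{6/5}(\mu)}\le C\eps^{1/6}.
\end{equation}

\emph{Step 3: testing the equation.} Fix $\eps$. Let $\Phi=(\Phi_1,\Phi_2)$ be the antiderivative of $(\alpha,\beta)$ in $z$ obtained by replacing $\cos(kz)$ by $\sin(kz)/k$ and $\sin(kz)$ by $-\cos(kz)/k$. The functions $\Phi$ and $\nabla\Phi$ are bounded. As in Step~2, $\mathcal L\Phi\in L^2(\mu)$, $\mathcal L\Phi$ decays rapidly in $z$ for fixed $r$, and
\begin{equation}\label{Phi}
 \int_\R\bigl(|\Phi|^2+|\nabla\Phi|^2\bigr)dz\le\frac{C_\eps}{1+r}.
\end{equation}
Testing \eqref{system} with $\partial_z(\zeta_T\Phi)$ gives
\[
 \int\bigl(F\,\partial_z(\zeta_T\Phi_1)-N\cdot\nabla\partial_z(\zeta_T\Phi_2)\bigr)d\mu=-\int(a_z,b_z)\cdot\mathcal L(\zeta_T\Phi)\,d\mu .
\]
For $T\ge1$, the difference $\mathcal L(\zeta_T\Phi)-\zeta_T\mathcal L\Phi$ is supported in $\{|x|\le2T\}$ and bounded by $CT^{-1}(|\Phi|+|\nabla\Phi|)$. By \eqref{Phi}, its norm in $L^2(\mu)$ is $O(T^{-1/2})$. We let $T\to\infty$, using $F,N\in L^1(\mu)$ and $a_z,b_z\in L^2(\mu)$. We then integrate by parts in $z$ for fixed $r$, which is allowed since $a$ and $b$ are bounded. This yields
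\[
 \int(F\alpha-N\cdot\nabla\beta)\,d\mu=-\int(a_z,b_z)\cdot\mathcal L\Phi\,d\mu=\int(a\,e_1+b\,e_2)\,d\mu .
\]
As $\eps\to0$, the right hand side tends to zero by \eqref{errors}, because $a\in L^2(\mu)$ and $b\in L^6(\mu)$. The claim now follows from \eqref{ptwise} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Suppose that $v$ is a solitary wave of speed $c>\sqrt2$. Proposition~\ref{prop-super} and \eqref{Poh2} give
\[
 cE(v)+4P(v)=0 .
\]
This is impossible, since $E(v)>0$ and $P(v)\ge0$ by \eqref{Poh3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorems~\ref{th1} and \ref{th3} with $n=1$.
\end{proof}

\end{document}
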